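\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Payoff Continuity in Dynamic Games of Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{MS96} and \cite{KM98} characterize when two information structures yield similar approximate equilibrium payoffs in all simultaneous-move games. Their answer rests on approximate common knowledge. We solve the corresponding problem for finite-horizon extensive-form games, with any number of players and with private information that arrives over time. Approximate sequential equilibrium payoffs are close if and only if, with high probability at each date, it is \emph{exactly} common knowledge that beliefs about current types agree up to a \emph{factor} close to one and that pooled beliefs about the future are close. The bounds are linear in both directions. The condition is already necessary for games with two actions and two stages per date.
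\end{abstract}

\section{Introduction}

When can one information structure be replaced by another without changing what any game predicts? The Email Game of \cite{R89} shows that agreement on many orders of belief is not enough. For simultaneous-move games, \cite{MS96} and \cite{KM98} determine what is enough. In the latter formulation, the two priors must be close in total variation, and with high probability it must be common $p$-belief \citep{MS89}, for $p$ near one, that conditional beliefs are close. Under this condition a player can ignore whatever he considers unlikely.

In a dynamic game he cannot. An unexpected move may convince him that an unlikely event has occurred, and his response determines whether the move is worth making. Thus a small probability of an unusual type can transform play \citep{KW82b,MR82}, and equilibrium refinements are fragile \citep{FKL88}. These results exhibit perturbations that matter, but they do not identify all the perturbations that are harmless. To our knowledge, the extensive-form counterpart of the static characterization has remained open, even when all private information is received before play begins.

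We provide that characterization. It departs from the static one in two ways. Beliefs about current types must be close in ratio, however small the probabilities involved. And their closeness must be common knowledge, for which common $p$-belief is no substitute. Information that no player has yet received is treated differently: it enters only through ordinary probabilities, so an unlikely future event is harmless provided that it becomes public when it occurs.

The main work is to prove necessity. Given any violation of the condition, we build a game in which a typical type is deterred from a profitable move by a chain of increasingly remote types. The last of them makes a bet that is favorable under one prior and unfavorable under the other. The payoffs are arranged so that trembles can break this chain but can never repair it.

\section{Setting}

Fix players $1,\dots,n$ with $n\ge2$, dates $1,\dots,L$, and a measurable space $S$ of payoff states. For probability measures $\nu$ and $\nu'$, write $\|\nu-\nu'\|:=\sup_E|\nu(E)-\nu'(E)|$.

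\subsection{Information Structures}

At each date, each player receives a signal from a countable set. A \textbf{date-$\ell$ type} of player $i$ is the list of his first $\ell$ signals. Let $T_i^\ell$ be the set of such types, and let $T^\ell:=\prod_iT_i^\ell$ be the set of \textbf{date-$\ell$ profiles}. At date $0$ there is only the empty profile $\varnothing$. An \textbf{information structure} is a common prior $\mu$ on $\Omega:=S\times T^L$. We identify types and profiles with the events in $\Omega$ that they define. Types of different players or dates are regarded as distinct.

Throughout, $\mu$ and $\mu'$ are two information structures. A type or profile is \textbf{possible} if it has positive probability under $\mu$. Two possible date-$\ell$ profiles are adjacent if some player has the same type in both. The connected classes of this relation are the \textbf{date-$\ell$ components}. Each possible type occurs in exactly one component. A set of date-$\ell$ profiles is common knowledge at $t$ if and only if it contains the component of $t$.

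\subsection{The Strategic Distance}

A \textbf{game} has finitely many stages. Each stage is assigned a date, and dates are nondecreasing over stages. At each stage, chance first draws a profile of private messages from a finite set. The distribution of this draw may depend on earlier messages, earlier actions, and the profile of the current date. The players then simultaneously choose actions from finite sets. An information set of a player consists of the stage, his current type, his messages, and his earlier actions. Payoffs are measurable functions of $\omega\in\Omega$ and of the play (all messages and actions), with values in $[0,1]$. Observed actions are the special case in which messages report the preceding actions.

A strategy assigns a mixed action to every information set. It is \textbf{fully mixed} if every action always has positive probability. Given the prior, all fully mixed profiles reach the same information sets with positive probability. A strategy is \textbf{$\eps$-optimal} at such an information set if no change of behavior there and afterwards raises the player's conditional expected payoff by more than $\eps$. An \textbf{$\eps$-equilibrium} is a fully mixed profile that is $\eps$-optimal at every information set of positive probability.\footnote{This is the full-support form of the conditional $\eps$-equilibrium of \cite{MyR20}. In a finite game, the limits of $\eps$-equilibria as $\eps\to0$ are the strategy profiles of the sequential equilibria of \cite{KW82a}.}

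The \textbf{strategic distance} $\delta(\mu,\mu')$ is the infimum of the numbers $\eps>0$ with the following property. For every game, every $\eta>0$, and every $\eta$-equilibrium under $\mu$, there is an $(\eta+\eps)$-equilibrium under $\mu'$ in which each player's expected payoff differs by at most $\eps$.

\subsection{The Belief Distance}

Fix $\eps\in(0,1]$. A possible date-$\ell$ type $\tau$ is \textbf{$\eps$-concordant} if $\mu'(\tau)>0$ and
\[
e^{-\eps}\mu(t\mid\tau)\le\mu'(t\mid\tau)\le e^{\eps}\mu(t\mid\tau)\qquad\text{for every }t\in T^\ell .
\]
We define events $G^\ell_\eps$ by backward recursion, starting from $G^{L+1}_\eps:=\Omega$. For $0\le\ell\le L$, a possible date-$\ell$ profile $t$ is \textbf{$\eps$-safe} if $\mu'(t)>0$,
\[
\|\mu(\cdot\mid t)-\mu'(\cdot\mid t)\|\le\eps,\qquad\text{and}\qquad\mu(G^{\ell+1}_\eps\mid t)\ge1-\eps .
\]
For $1\le\ell\le L$, let $G^\ell_\eps$ be the union of the date-$\ell$ components in which every type is $\eps$-concordant and every profile is $\eps$-safe. Thus $G^\ell_\eps$ is the event that concordance and safety are common knowledge at date $\ell$. These events increase with $\eps$, and $\varnothing$ is always $1$-safe. The \textbf{belief distance} is
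\[
\rho(\mu,\mu'):=\inf\{\eps\in(0,1]:\varnothing\text{ is $\eps$-safe}\}.
\]

When $L=1$, the empty profile is $\eps$-safe if $\|\mu-\mu'\|\le\eps$ and, with probability at least $1-\eps$, two things are common knowledge. Each player's beliefs about the other types agree within a factor $e^{\eps}$, and beliefs about $S$ given all types agree within $\eps$.

\subsection{Earlier Continuity Results}

The closest result is that of \cite{KM98}, with the correction by \cite{Ro05}. It concerns one date and one stage. Like them, we let payoffs depend on types and require an approximation that is uniform over games. \cite{MS96} treat changes in partitions under a fixed prior, and \cite{BMV24} study a related topology on belief hierarchies. \cite{GPR22} characterize proximity for zero-sum games, and show that it degenerates for general games if exact equilibrium is required. All of these papers concern simultaneous moves.

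For dynamic games, the literature has mostly fixed a game and asked which predictions survive a given class of perturbations. See \cite{CT11}, \cite{AFHKT12}, \cite{P12}, \cite{WY13}, and \cite{TT20}. We instead ask which perturbations are harmless in every game.

Our lower bound combines two known ideas: contagion along a chain of types, as in \cite{R89} and \cite{KM98}, and the use of rare types to support beliefs after a deviation, as in \cite{FKL88}. The forward-looking part of our recursion is in the spirit of \cite{H96}, who shows that a single sequential decision maker needs continuity of conditional distributions of the future.

\section{Main Result}

A \textbf{waiting game} has two stages at each date. At each stage every player publicly chooses to \emph{stay} or to \emph{leave}. Payoffs do not depend on actions after the first stage at which someone leaves. Apart from reporting actions, chance moves only once, at the start, and independently of $\omega$. In particular, chance reveals nothing about types in such a game.

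\begin{theorem}\label{main}
For all information structures $\mu$ and $\mu'$,
\[
\frac{\rho(\mu,\mu')}{160\,nL}\le\delta(\mu,\mu')\le(2L+4)\,\rho(\mu,\mu').
\]
More precisely:
\begin{enumerate}
\item Suppose that $\varnothing$ is $\eps$-safe. For every game and every $\eta$-equilibrium under $\mu$, there is an $(\eta+(2L+4)\eps)$-equilibrium under $\mu'$ such that the two joint distributions of $\omega$ and the play differ by at most $(L+1)\eps$.
\item The lower bound remains true if only waiting games are used in the definition of $\delta$.
\end{enumerate}
\end{theorem}

The constants do not depend on the number of types, actions, or stages. With one date, the theorem gives a sharp division. One-stage games lead to the Kajii--Morris notion of proximity, while two-stage games already lead to the same notion as games of arbitrary finite length.\footnote{The lower bound uses the initial chance move. We do not characterize proximity for the smaller class of games without chance moves.}

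Although $\delta$ is defined in one direction only, approximation in one direction implies approximation in the other.

\begin{corollary}[Convergence]\label{sym}
For any sequence $(\mu_k)$, the statements $\delta(\mu,\mu_k)\to0$, $\delta(\mu_k,\mu)\to0$, and $\rho(\mu,\mu_k)\to0$ are equivalent.
\end{corollary}

The condition is simple for finite structures, but these cannot approximate an infinite connected one.

\begin{corollary}[Finite structures]\label{fin}
Let $L=1$.
\begin{enumerate}
\item Suppose that $\mu$ has finitely many possible profiles. Then $\delta(\mu,\mu_k)\to0$ if and only if $\|\mu-\mu_k\|\to0$ and, for all large $k$, every profile that has positive $\mu_k$-probability and contains a possible type is itself possible.
\item Suppose that the possible profiles of $\mu$ form one infinite component. Then $\delta(\mu,\mu')\ge1/(160n)$ for every $\mu'$ concentrated on finitely many profiles.
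\end{enumerate}
\end{corollary}

The corollaries are proved in Appendix \ref{cors}. The next example shows that equal supports and uniform convergence of beliefs do not suffice.

\begin{exmp}
Let $n=2$ and $L=1$, let $S$ be a singleton, and let $\mu(t_1,t_2)=2^{-t_1-t_2}$ for positive integers $t_1,t_2$. Obtain $\mu_k$ by doubling the weight of $(k,k)$ and renormalizing. The beliefs of every type change by at most $2^{-k}$, so $\mu_k\to\mu$ in the sense of \cite{KM98}. However, the probability that type $k$ assigns to $(k,k)$ is multiplied by $2/(1+2^{-k})\ge4/3$. There is only one component, so $\rho(\mu,\mu_k)\ge\ln(4/3)$ for every $k$. Hence $\delta(\mu,\mu_k)$ is bounded away from zero.
\end{exmp}

\section{Proof of Main Result}

We first prove the upper bound by keeping the given strategies wherever the two structures agree (Section \ref{upper}). We then construct a waiting game from any failure of safety (Section \ref{construct}) and compare its equilibria under the two priors (Section \ref{lower}). The lemmas are proved in Appendix \ref{proofs}.

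\subsection{Proof of Theorem \ref{main}: Part 1}\label{upper}

The first lemma lets us fill in behavior where the structures disagree.

\begin{lemma}\label{complete}
Fix a game, a prior, and $\eps>0$. Let $\mathcal I$ be a collection of information sets that contains every later information set of the same player following any of its members. Any fully mixed behavior outside $\mathcal I$ extends to a fully mixed profile that is $\eps$-optimal at every member of $\mathcal I$ of positive probability.
\end{lemma}

Suppose that $\varnothing$ is $\eps$-safe. Call a date-$\ell$ profile \textbf{clear} if its date-$k$ truncation lies in $G^k_\eps$ for every $1\le k\le\ell$. Call a type clear if it occurs in a clear profile.

\begin{lemma}\label{clear}
If a date-$\ell$ type is clear, then so are its truncations at positive dates, and so is every date-$\ell$ profile that contains it and has positive probability under $\mu$ or $\mu'$.
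\end{lemma}

Let $\sigma$ be an $\eta$-equilibrium under $\mu$. Let $\sigma'$ agree with $\sigma$ at every information set whose current type is clear. By Lemma \ref{clear}, the remaining information sets form a collection to which Lemma \ref{complete} applies. Complete $\sigma'$ so that it is $\eps$-optimal on them under $\mu'$.

\begin{lemma}\label{transfer}
The profile $\sigma'$ is an $(\eta+(2L+4)\eps)$-equilibrium under $\mu'$. The joint distributions of $\omega$ and the play under $(\mu,\sigma)$ and $(\mu',\sigma')$ differ by at most $(L+1)\eps$.
\end{lemma}

This proves part 1. Since payoffs lie in $[0,1]$, it also proves the upper bound on $\delta$.

\subsection{Construction of the Waiting Game}\label{construct}

Fix $0<\eps<\rho(\mu,\mu')$, so that $\varnothing$ is not $\eps$-safe. We omit $\eps$ from the notation. A game whose payoffs are the indicator of an event in $\Omega$ shows that $\delta(\mu,\mu')\ge\|\mu-\mu'\|$. We may therefore assume that $\|\mu-\mu'\|\le\eps/2$. It follows that $\mu(G^1)<1-\eps$.

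A date-$\ell$ component is \textbf{bad} if it is not contained in $G^\ell$. A possible type is \textbf{defective} if it is not concordant or occurs in a possible profile of its own date that is not safe. A component is bad if and only if it contains a defective type. The \textbf{rank} of a type in a bad component is the least number of steps to a defective type, where a step joins two types that occur in the same possible profile. Ranks are finite.

The next lemma turns a failure of concordance into a comparison between two profiles.

\begin{lemma}\label{pair}
Suppose that a possible date-$\ell$ type $\tau$ has $\mu'(\tau)>0$ and is not concordant. Then there are date-$\ell$ profiles $g$ and $b$ containing $\tau$, and a number $w>0$, such that
\[
w\mu(b)<\mu(g)\qquad\text{and}\qquad w\mu'(b)>e^{\eps}\mu'(g).
\]
\end{lemma}

\paragraph{Scenes, cues, and bets.}
Label the two stages of date $\ell$ by $(\ell,1)$ and $(\ell,2)$. A stage is \textbf{reached} if nobody has left at an earlier stage. At the start, chance draws one of finitely many \textbf{scenes} and privately gives each player a \textbf{cue} determined by the scene. A player who holds a cue that appears in several scenes does not know which of them was drawn. At a reached stage, an information set is identified by a cue and a current type.

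Each cue belongs to one player and names a \textbf{required type} of that player, possibly the empty type. A type \textbf{agrees} with the cue if one of it and the required type is an initial segment of the other. Given a profile $t$ and a cue $x$ of player $i$, a \textbf{scene for $t$ with cue $x$} is a new scene in which $i$ receives $x$ and every other player $k$ receives a new cue with required type $t_k$.

A \textbf{bet} consists of a cue, a stage, a finite set of types of that stage's date, an event $W$, and a price $q\in(0,1)$. A player with that cue and one of those types \textbf{takes} the bet if the stage is reached and he stays. He then receives $\mathbf 1_W-q$. The \textbf{value} of a bet at one of its information sets is the conditional expectation of $\mathbf 1_W-q$ given that it is taken there. A player's payoff is the sum of his receipts from bets, less a penalty described in Case 3 below.

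Scenes and bets are created by two procedures that call each other.

\paragraph{The challenge procedure.}
The input is a possible date-$\ell$ profile $g$ with $0\le\ell<L$ and $\mu(G^{\ell+1}\mid g)<1-\eps$, a scene $c$ in which each player $k$'s cue requires $g_k$, and two distinct players, a \textbf{sender} $j$ and a \textbf{receiver} $i$. Let $x$ be the receiver's cue in $c$.

Up to a $\mu$-null set, the complement of $G^{\ell+1}$ is the event that $j$'s date-$(\ell+1)$ type lies in a bad component. Hence we can choose a finite set $K$ of such types, each of positive probability given $g$, with $\mu(K\mid g)>\eps$. Every possible profile containing a type in $K$ lies in a bad component. Hence we can also choose a finite set $R$ of date-$(\ell+1)$ types of $i$ in bad components, each of positive probability given $g$, such that
\begin{equation}\label{capture}
\mu(R\mid g,\kappa)>1/2\qquad\text{for every }\kappa\in K.
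\end{equation}
For each $\tau\in R$, choose a possible date-$(\ell+1)$ profile $t^\tau$ containing $\tau$. Create a scene $c_\tau$ for $t^\tau$ with cue $x$, and apply the support procedure below to $j$'s cue in $c_\tau$. Finally, create two bets, both with price $1/2$.
\begin{itemize}
\item The \emph{receiver's bet} has cue $x$, stage $(\ell+1,2)$, and types $R$. It wins if, for some $\tau\in R$, the scene is $c_\tau$, player $j$ has type $t^\tau_j$, and $j$ stays at $(\ell+1,2)$.
\item The \emph{sender's bet} has $j$'s cue in $c$, stage $(\ell+1,1)$, and types $K$. It wins unless stage $(\ell+1,2)$ is reached, $i$'s type is in $R$, and $i$ stays at that stage.
\end{itemize}

\paragraph{The support procedure.}
The input is a cue $x$ of player $i$ whose required type $\tau$ has date $\ell\ge1$ and lies in a bad component. The procedure creates a bet with cue $x$, stage $(\ell,2)$, and the single type $\tau$. It uses the first applicable case. Here ``the profile'' means the date-$\ell$ profile.

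\emph{Case 1: $\tau$ has positive rank.} Choose a possible profile $t$ that contains $\tau$ and a type $t_j$ of lower rank. Create a scene $c$ for $t$ with cue $x$, and apply the support procedure to $j$'s cue in $c$. The price is $1/2$. The bet wins if the scene is $c$, the profile is $t$, and $j$ stays at $(\ell,2)$.

\emph{Case 2: $\tau$ occurs in a possible profile $g$ with $\mu'(g)=0$ or $\|\mu(\cdot\mid g)-\mu'(\cdot\mid g)\|>\eps$.} If $\mu'(g)=0$, put $E=\Omega$ and $q=1/2$. Otherwise, choose an event $E$ with $\mu(E\mid g)>q:=\mu'(E\mid g)+\eps$. Create a scene $c$ for $g$ with cue $x$. The price is $q$. The bet wins if the scene is $c$, the profile is $g$, and $\omega\in E$.

\emph{Case 3: $\tau$ is not concordant.} Since Case 2 does not apply, $\mu'(\tau)>0$. Take $g$, $b$, and $w$ from Lemma \ref{pair}. Create scenes $c_g$ for $g$ and $c_b$ for $b$, both with cue $x$. Scene $c_b$ will be $w$ times as likely as $c_g$. The price is $1/2$. The bet wins if the scene is $c_g$ and the profile is $g$. The new cues in $c_b$ are called \textbf{witnesses}. A witness pays a penalty of $1$ if he leaves at a reached stage before $(\ell,2)$ while his current type agrees with his cue.

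\emph{Case 4: none of the above.} Since $\tau$ is defective, it occurs in a possible profile $g$ with $\mu(G^{\ell+1}\mid g)<1-\eps$. In particular, $\ell<L$. Create a scene $c$ for $g$ with cue $x$. Apply the challenge procedure to $g$ and $c$, with receiver $i$ and any sender $j\ne i$, and let $K$ be the set chosen there. The price is $\mu(K\mid g)/2$. The bet wins if the scene is $c$, the profile is $g$, stage $(\ell+1,1)$ is reached, $j$'s type is in $K$, and $j$ leaves at that stage.

\paragraph{The game.}
Start with a scene $c_0$ whose cues require the empty type. Apply the challenge procedure to $\varnothing$ and $c_0$, with sender $1$ and receiver $2$. Let $K_0$ be the set $K$ chosen in this first call. A nested support call either has the same date and a lower rank, or has a later date. The recursion therefore ends and creates finitely many scenes.

We record three features of the construction. A sender's cue appears in one scene and carries no other bet. A witness appears in one scene and carries no bet. Every other cue carries at most one support bet and at most one receiver's bet. Thus payoffs lie in $[-2,2]$; we rescale them at the end. Note also that once a player has taken a bet, his later actions do not affect whether it wins.

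\begin{exmp}
Let $n=2$ and $L=1$. Suppose that $\mu$ is concentrated on $g=(0,0)$ and that $\mu'$ moves a small probability to $b=(0,1)$. There are four scenes: $c_0$, one scene created by the challenge, and $c_g$ and $c_b$, with $c_b$ far more likely than $c_g$. Player 1 holds the same cue $x$ in the last three. Under $\mu$, player 2 never has the type required in $c_b$, and he leaves there at once. So, holding $x$ at the second stage, player 1 believes in $c_g$ and stays. This makes the receiver stay, which deters the sender in $c_0$. Under $\mu'$, player 2's type $1$ exists and is paid to stay in $c_b$. Player 1 then believes in $c_b$ and leaves, the receiver leaves, and the sender is no longer deterred.
\end{exmp}

\subsection{Proof of Theorem \ref{main}: Part 2}\label{lower}

Define a pure strategy profile $\sigma^*$ as follows. A player stays if and only if his current type agrees with his cue, except that the holder of a sender's cue leaves at the stage of the sender's bet, whatever his type. After someone has left, actions are arbitrary.

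\begin{lemma}\label{weights}
The scenes can be given positive probabilities, with the ratios prescribed in Case 3 and with the probability $p_0$ of $c_0$ arbitrarily close to one, so that the following holds under $\mu$ and $\sigma^*$. Every information set of every bet has positive probability. At each of them, a sender's bet has negative value and any other bet has positive value.
\end{lemma}

Fix such probabilities. Then $\sigma^*$ is a limit of approximate equilibria under $\mu$.

\begin{lemma}\label{eqmu}
For every $\eta>0$, there is an $\eta$-equilibrium under $\mu$ whose payoffs are within $\eta$ of those of $\sigma^*$.
\end{lemma}

Under $\mu'$, the sign of every value is reversed in every approximate equilibrium. Put $\gamma:=\eps/(40nL)$.

\begin{lemma}\label{eqmuprime}
Consider any $\gamma$-equilibrium under $\mu'$ and any positive-probability information set of a bet. A sender's bet has value at least $3/8$ and is taken with probability at least $7/8$. Any other bet has value at most $-\eps/10$ and is taken with probability at most $1/8$.
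\end{lemma}

We now compare the payoffs of player 1. Under $\sigma^*$ he receives $0$ in $c_0$, so his expected payoff is at most $2(1-p_0)$. On the other hand, $\mu'(K_0)\ge\mu(K_0)-\eps/2>\eps/2$. By Lemma \ref{eqmuprime}, his expected payoff in every $\gamma$-equilibrium under $\mu'$ is at least
\[
p_0\cdot\frac{\eps}{2}\cdot\frac78\cdot\frac38-2(1-p_0).
\]
Since $21/128>1/8$, we may choose $p_0$ so that this exceeds $2(1-p_0)$ by more than $\eps/8$.

Rescale payoffs to $[0,1]$ by $u\mapsto(u+2)/4$. By Lemma \ref{eqmu}, for all small $\eta$ there is an $\eta$-equilibrium under $\mu$ whose payoff to player 1 differs by more than $\eps/32$ from his payoff in every $(\gamma/4)$-equilibrium under $\mu'$. Since $\gamma/4<\eps/32$, we obtain
\[
\delta(\mu,\mu')\ge\frac{\gamma}{4}=\frac{\eps}{160\,nL}.
\]
Only waiting games were used. Letting $\eps$ increase to $\rho(\mu,\mu')$ completes the proof.

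\appendix
\section{Proofs of Lemmas}\label{proofs}

\subsection{Lemma \ref{complete}}

Let $H$ be the number of stages and $M$ the largest number of actions at any stage. Fix $0<\alpha\le\min\{1/M,\eps/(HM)\}$. At each member of $\mathcal I$, allow only mixed actions that give every action probability at least $\alpha$. The set of such completions is a countable product of nonempty compact convex sets.

At an information set of positive probability, the conditional expected payoff from each action is continuous in the completion. Indeed, it is a ratio whose numerator and denominator are continuous by bounded convergence, and whose denominator is positive. At each such member of $\mathcal I$, take the allowed mixed actions that are optimal when all other behavior is held fixed. At the other members, take all allowed mixed actions. The resulting correspondence has a closed graph and nonempty convex values. A correspondence of this kind on a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point \citep{F52,G52}.

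Players have perfect recall, the horizon is finite, and $\mathcal I$ contains the successors of its members. Backward induction therefore shows that the fixed point is optimal among all allowed continuation strategies at each member of $\mathcal I$ of positive probability. Any continuation strategy can be turned into an allowed one by changing the action at each stage with probability at most $M\alpha$. This changes the payoff by at most $HM\alpha\le\eps$. \qed

\subsection{Lemma \ref{clear}}

Let $\tau$ occur in a clear profile $\tilde t$. Its truncations occur in the truncations of $\tilde t$, which are clear. Let $t$ contain $\tau$ and have positive probability under $\mu$ or $\mu'$. Since $\tau$ is concordant, $t$ is possible. For $1\le k\le\ell$, the date-$k$ truncations of $t$ and $\tilde t$ are possible and share a type, so they lie in one component. As $G^k_\eps$ is a union of components, $t$ is clear. \qed

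\subsection{Lemma \ref{transfer}}

It remains to check optimality at an information set $I$ of player $i$ that has positive probability under $(\mu',\sigma')$ and a clear date-$\ell$ type $\tau$. Describe a node of $I$ by the date-$\ell$ profile $t$ and the history $h$ of messages and actions. By Lemma \ref{clear}, every relevant $t$ is clear, so all earlier behavior under $\sigma'$ agrees with $\sigma$. The probability of the node is thus $\mu(t)P(h\mid t)$ under $(\mu,\sigma)$ and $\mu'(t)P(h\mid t)$ under $(\mu',\sigma')$, with the same factor $P(h\mid t)$.

Since $\tau$ is concordant, $I$ has positive probability in both models, and the second posterior over its nodes is at least $e^{-2\eps}$ times the first. The posteriors therefore differ by at most $1-e^{-2\eps}\le2\eps$.

Given a node $(t,h)$, the distribution of $\omega$ is $\mu(\cdot\mid t)$ in one model and $\mu'(\cdot\mid t)$ in the other. These differ by at most $\eps$, because $t$ is safe. Every clear profile is safe, so under $\mu(\cdot\mid t)$ the probability that some later profile is not clear is at most $(L-\ell)\eps$. We can therefore couple the two models so that, with probability at least $1-(L+2)\eps$, they have the same node and the same $\omega$, and every profile of $\omega$ is clear.

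On this event, $\sigma$ and $\sigma'$ coincide. Hence the conditional payoffs from following $\sigma$ and $\sigma'$ differ by at most $(L+2)\eps$. The same bound holds when player $i$ uses any one continuation strategy against $\sigma_{-i}$ and against $\sigma'_{-i}$. His gain from deviating under $\mu'$ is consequently at most $\eta+2(L+2)\eps$.

Finally, $\|\mu-\mu'\|\le\eps$, and under $\mu$ all profiles of $\omega$ are clear with probability at least $1-L\eps$. The same coupling, made before play begins, gives the second assertion. \qed

\subsection{Lemma \ref{pair}}

Suppose first that $\mu'(b\mid\tau)>e^{\eps}\mu(b\mid\tau)$ for some $b$. Both conditional distributions sum to one, so some $g$ has $\mu(g\mid\tau)>0$ and $\mu'(g\mid\tau)\le\mu(g\mid\tau)$. Otherwise, some $g$ has $\mu'(g\mid\tau)<e^{-\eps}\mu(g\mid\tau)$. In that case, choose $b$ with $\mu'(b\mid\tau)>0$ and $\mu(b\mid\tau)\le\mu'(b\mid\tau)$.

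In both cases $\mu(g)>0$, $\mu'(b)>0$, and
\[
e^{\eps}\mu'(g)\mu(b)<\mu(g)\mu'(b).
\]
Choose $w$ strictly between $e^{\eps}\mu'(g)/\mu'(b)$ and $\mu(g)/\mu(b)$, where the latter is infinite if $\mu(b)=0$. \qed

\subsection{Lemma \ref{weights}}

The \emph{family} of a call consists of the scenes created during it, including those of nested calls. For a challenge, we also include the input scene. We prove by induction, from the innermost calls outwards, that each family can be weighted so that the conclusion holds for the bets created during the call when chance draws from that family alone. For a challenge, we show that the input scene can have any share strictly between zero and one.

We use one observation repeatedly. The conclusion consists of finitely many strict inequalities at information sets of positive probability. It therefore survives the addition of scenes of sufficiently small total weight.

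\emph{Support, Case 1.} Add $c$ with a small weight to the family of the nested call. The cue $x$ appears only in $c$. In that scene, type $\tau$ reaches $(\ell,2)$ exactly when the profile is $t$, and then $j$ stays. The information set has positive probability, and the value is $1/2$.

\emph{Support, Case 2.} Type $\tau$ reaches $(\ell,2)$ exactly when the profile is $g$. The value is $\mu(E\mid g)-q>0$.

\emph{Support, Case 3.} Type $\tau$ reaches $(\ell,2)$ exactly at profile $g$ in $c_g$ and at profile $b$ in $c_b$. The bet wins with probability $\mu(g)/(\mu(g)+w\mu(b))>1/2$.

\emph{Challenge.} For each $\tau\in R$, add $c_\tau$ with a small weight to the family of its support call. The resulting collections and the input scene $c$ have no cue in common except $x$. Combining them in any positive proportions therefore preserves the values of the bets created in those support calls.

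Stage $(\ell+1,2)$ is never reached in $c$, because the sender leaves. In $c_\tau$, it is reached at the profile $t^\tau$, since $\tau$ extends $g_i$. Thus every information set of the receiver's bet has positive probability. Whenever the stage is reached in $c_\tau$, player $j$ has type $t^\tau_j$ and stays. The receiver's bet therefore has value $1/2$.

The sender's cue appears only in $c$. When his type $\kappa\in K$ reaches $(\ell+1,1)$, the date-$\ell$ profile is $g$. This information set has positive probability. If he stays, all other players stay at both stages of date $\ell+1$. By \eqref{capture}, the value of his bet is $1/2-\mu(R\mid g,\kappa)<0$.

\emph{Support, Case 4.} In the scene $c$ alone, type $\tau$ reaches $(\ell,2)$ exactly when the profile is $g$. Everyone then stays, and the sender leaves at the next stage. The value is $\mu(K\mid g)-\mu(K\mid g)/2>0$. Give $c$ a share of the challenge family close enough to one to preserve this inequality.

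Applying the challenge case to $c_0$ proves the lemma. \qed

\subsection{Lemma \ref{eqmu}}

Let $\sigma^\alpha$ follow $\sigma^*$ with probability $1-\alpha$ at each information set and otherwise randomize uniformly. Its payoffs converge to those of $\sigma^*$ as $\alpha\to0$. We check three kinds of information sets.

A witness can do no better than avoid a future penalty. Under $\sigma^\alpha$, he incurs one with conditional probability at most $2L\alpha$.

Consider next an information set of any other cue at which no bet is available and from which none can later become available. The player's current and future actions do not affect his payoff, so every strategy is optimal.

The remaining information sets are those of the bets and their predecessors. They are finite in number, and by Lemma \ref{weights} each has positive probability under $\sigma^*$. At each of them, $\sigma^*_i$ is optimal against $\sigma^*_{-i}$. Indeed, staying at a stage with no bet costs nothing, and the value of a bet does not depend on the player's own later actions. The strategy $\sigma^*_i$ takes every bet of positive value that it can reach. It declines only senders' bets, which have negative value and are followed by no other bet. At these finitely many information sets, conditional payoffs converge as $\alpha\to0$, uniformly over continuation strategies. Hence $\sigma^\alpha$ is an $\eta$-equilibrium for all small $\alpha$. \qed

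\subsection{Lemma \ref{eqmuprime}}

Fix a $\gamma$-equilibrium under $\mu'$. All probabilities below refer to it. We argue by induction on the bets, treating nested calls first. Within a challenge, we treat the receiver before the sender. Information sets of probability zero contribute nothing to the events considered and can be ignored.

We first show how a bound on the value gives the bound on behavior. Suppose that a bet other than a sender's has value at most $-\eps/10$ and is taken with probability $p$. The only later bet that the same cue can carry is the receiver's bet of a nested challenge, whose value is negative by induction. Leaving now therefore improves the player's conditional payoff by at least $p\eps/10$. It follows that
\[
p\le\frac{10\gamma}{\eps}=\frac{1}{4nL}\le\frac18 .
\]
Similarly, a sender's bet of value at least $3/8$ is declined with probability at most $8\gamma/3\le1/8$. It remains to bound the values.

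\emph{Case 1 bets and receivers' bets.} Such a bet wins only if another player takes, at the same stage, a support bet created in a nested call. Conditional on any scene, profile, and earlier history, he does so with probability at most $1/8$. The value is at most $1/8-1/2=-3/8$.

\emph{Senders' bets.} The sender knows the scene, and hence the receiver's cue. His bet loses only if the receiver takes the receiver's bet, which happens with probability at most $1/8$. The value is at least $7/8-1/2=3/8$.

\emph{Case 2 bets.} If $\mu'(g)=0$, the value is $-1/2$. Otherwise, conditional on the profile $g$, the scene and the play through date $\ell$ are independent of $\omega$. The bet wins with probability at most $\mu'(E\mid g)$, so its value is at most $-\eps$.

\emph{Case 3 bets.} A witness whose current type agrees with his cue can avoid the penalty by always staying. At each reached stage before $(\ell,2)$, he therefore leaves with probability at most $\gamma$. In the scene $c_b$ with profile $b$, all witnesses stay through $(\ell,1)$ with probability
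\[
\pi\ge(1-\gamma)^{(n-1)(2\ell-1)}\ge1-2nL\gamma\ge1-\eps/4 .
\]
The bettor has the same cue and type at $(c_g,g)$ and $(c_b,b)$, so his own earlier behavior cancels from Bayes' rule. Other nodes in his information set only lower the probability of winning. Since $w\mu'(b)>e^\eps\mu'(g)$, this probability is at most
\[
\frac{\mu'(g)}{\mu'(g)+w\mu'(b)\pi}\le\frac{1}{1+e^{\eps}\pi}\le\frac{1}{2+\eps/2}\le\frac12-\frac{\eps}{10}.
\]
Here we used $e^\eps(1-\eps/4)\ge1+\eps/2$ and $\eps\le1$.

\emph{Case 4 bets.} Put $m:=\mu(K\mid g)>\eps$. Since Case 2 does not apply, $\mu'(K\mid g)\le m+\eps<2m$. Conditional on the profile $g$, the sender's next type is independent of the scene and of the play through date $\ell$. A sender with a type in $K$ leaves at $(\ell+1,1)$ with probability at most $1/8$. The bet thus wins with probability at most $m/4$. Its price is $m/2$, so its value is at most $-m/4\le-\eps/4$.

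In every case the required bound holds. \qed

\section{Proofs of Corollaries}\label{cors}

\subsection{Corollary \ref{sym}}

By Theorem \ref{main}, it suffices to show that $\rho(\mu',\mu)\le2\rho(\mu,\mu')$. Fix $\eps\le1/2$, and let $\widetilde G^\ell$ be the events defined with the priors exchanged and with parameter $2\eps$. We claim that $G^\ell_\eps\subseteq\widetilde G^\ell$ for every $\ell$. This is trivial for $\ell=L+1$.

Suppose it holds for $\ell+1$. An $\eps$-safe date-$\ell$ profile $t$ satisfies $\mu'(\widetilde G^{\ell+1}\mid t)\ge\mu(G^{\ell+1}_\eps\mid t)-\eps\ge1-2\eps$. It is therefore $2\eps$-safe with the priors exchanged. Concordance is symmetric in the priors, and a component all of whose types are concordant is also a component under $\mu'$. This proves the claim for $\ell$. The same argument at date $0$ gives the inequality when $\rho(\mu,\mu')<1/2$, and otherwise it is trivial. \qed

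\subsection{Corollary \ref{fin}}

For part 1, suppose that the two conditions hold, and fix $\eps>0$. There are finitely many possible profiles, and their probabilities and conditional distributions converge. For large $k$, every possible type is therefore $\eps$-concordant and every possible date-$1$ profile is $\eps$-safe. Hence $\rho(\mu,\mu_k)\to0$.

Conversely, $\rho(\mu,\mu_k)\ge\|\mu-\mu_k\|$. If the condition on profiles fails for some $k$, then some possible type is not $\eps$-concordant for any $\eps$. In that case $\rho(\mu,\mu_k)$ is at least the smallest probability of a component, which does not depend on $k$. Now apply Theorem \ref{main}.

For part 2, some possible profile has $\mu'$-probability zero and is never safe. Thus $G^1_\eps$ is empty for every $\eps$, so $\rho(\mu,\mu')=1$. Theorem \ref{main} gives the bound. \qed

\end{document}
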